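\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Lb}{\mathbb L}
\newcommand{\eps}{\varepsilon}

\title{Uniform linearizations of empirical tail dependence functions:\\
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inference on extremal dependence in high dimensions requires that rank-based
estimators be replaced by sums of independent variables, with a finite-sample
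bound on the error. B\"ucher, Choi, Effertz and Volgushev recently obtained such
a linearization for the empirical stable tail dependence function, under either
of two smoothness conditions. We give a short proof of both versions. The
estimator is compared directly with its rank-free counterpart at an explicitly
shifted argument, so that no empirical quantiles have to be analyzed. The only
probabilistic tools are Bernstein's inequality, symmetrization and L\'evy's
inequality. The proof needs slightly weaker assumptions than the original one and
yields explicit constants with a better dependence on the dimension.

\medskip\noindent
\emph{MSC subject classifications:} Primary 62G32; secondary 62G20, 60E15.\\
\emph{Keywords:} Bahadur representation, extreme value statistics, high
dimensional statistics, ranks, tail dependence.
\end{abstract}

\section{Introduction}\label{sec:intro}

The stable tail dependence function (STDF) describes how the components of a
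random vector become large together. Its standard nonparametric estimator is
built from ranks and is therefore not a sum of independent variables.
Distributional results for it begin with a linearization, which restores this
structure up to a remainder.

For fixed dimension, the asymptotic theory goes back to \citet{Hua92} and
\citet{DH98}; see also \citet{EKS12}. Finite-sample bounds on the estimation
error were given by \citet{GSC15}. Finite-sample bounds on the much smaller
linearization error are due to \citet{BCEV26}. Their Theorem~3.1 and its
companion, Theorem~3.3, are the foundation of that paper: the Gaussian
approximations, bootstrap results and expansions of M-estimators obtained there
are all built on them. The corresponding result for copulas is known as Stute's
representation \citep{Stu84,Seg12}, and was extended to high dimensions by
\citet{BP24}.

The only proof of the two theorems that we know of is the original one. It
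writes the estimator as a rank-free estimator evaluated at marginal order
statistics, and controls the resulting terms in eight lemmas (A.1--A.4 and
B.1--B.4 of that paper). These include a uniform bound for order statistics and
a multivariate oscillation bound, both derived from the Vapnik--Chervonenkis
inequality for rare events of \citet{CJLSS23}. Near the boundary of the domain,
an inequality for the weighted empirical process from \citet{SW09} is needed as
well.

The present paper proves both theorems without these tools, by means of two
observations. First, the order statistics are not needed. The rank-based
estimator differs from the rank-free one, evaluated at \emph{any} point, by at
most the total mismatch of their marginal counts. We may therefore choose the
point, and we take one Newton step towards matching the counts. The linear term
then appears by construction, and the remaining mismatch is an increment of the
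marginal empirical process. Second, once everything is measured in numbers of
observations, the logarithm in the desired bound already pays for a union bound
over all pairs of integer points. Bernstein's inequality thus gives a single
estimate for increments of all lengths, which replaces both the oscillation
bound and the weighted inequality.

Several ingredients are borrowed. The Newton step is the approximation of a
sample quantile found by \citet{Bah66}, who also combined a grid, monotonicity
and Bernstein's inequality to bound increments. The comparison of counts rests
on a nesting property that \citet[proof of Lemma~A.7]{BCEV26} use, without a
shift, in their analysis of the bootstrap. Treating small and large coordinates
separately under a second-order condition follows \citet{Seg12} and
\citet{BCEV26}.

Section~\ref{sec:setting} fixes the setting, and Section~\ref{sec:results}
states the linearizations and compares them with the original versions. They are
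proved in Appendix~\ref{sec:proofs}, with the help of two probability bounds
established in Appendix~\ref{sec:aux}.

\subsection{Notation}
Let $[d]=\{1,\dots,d\}$. Floors and ceilings of vectors are taken
coordinatewise. For $A\subseteq[0,\infty)^d$, the set $A^{\oplus\eps}$ consists
of the points of $[0,\infty)^d$ whose $\|\cdot\|_\infty$-distance from $A$ is at
most $\eps$. If $f$ is a function on $[0,\infty)^d$, an additional index $j$
denotes its $j$th margin, $f_j(u)=f(0,\dots,0,u,0,\dots,0)$.

\section{The empirical stable tail dependence function}\label{sec:setting}

Let $\bm X_1,\dots,\bm X_n$ be independent copies of a $d$-variate random vector
with continuous marginal distribution functions $F_1,\dots,F_d$. The variables
$V_{ij}=1-F_j(X_{ij})$ are standard uniform. We assume that the STDF
\[
L(\bm x)=\lim_{u\downarrow0}u^{-1}\,\Prob(\exists j\in[d]:V_{1j}<ux_j),
\qquad \bm x\in[0,\infty)^d,
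\]
exists. It is convex and homogeneous of degree one, and its difference quotients
in each coordinate lie in $[0,1]$; see \citet[Chapter~6]{dHF06}. Hence the
right-hand partial derivatives $\partial_jL$ exist everywhere, take values in
$[0,1]$ and are homogeneous of degree zero.

Write $R_{ij}$ for the rank of $X_{ij}$ within the $j$th coordinate sample. For
$k\in[n]$, the empirical STDF and its rank-free counterpart are
\[
\widehat L_n(\bm x)=\frac1k\sum_{i=1}^n\bm 1(\exists j:R_{ij}>n+1-kx_j),
\qquad
\widetilde L_n(\bm x)=\frac1k\sum_{i=1}^n\bm 1(\exists j:nV_{ij}<kx_j).
\]
With $\widetilde\mu_n=\Exp\widetilde L_n$, put
\[
\Lb_n=\sqrt k\,(\widehat L_n-L),\qquad
\widetilde\Lb_n=\sqrt k\,(\widetilde L_n-\widetilde\mu_n),\qquad
B_n=\sqrt k\,(\widetilde\mu_n-L),
\]
and let $B_{n,k}(L;S)=\sup_{\bm x\in S}|B_n(\bm x)|$ be the bias on a set $S$.
The aim is to approximate $\Lb_n$ by
\[
\overline\Lb_n(\bm x)=\widetilde\Lb_n(\bm x)
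-\sum_{j=1}^d\partial_jL(\bm x)\,\widetilde\Lb_{nj}(x_j),
\]
which is a sum of independent centered variables.

\section{Non-asymptotic linearizations with explicit constants}\label{sec:results}

From now on, $n,T\in\N$, $k\in[n]$ and $\delta\in(0,e^{-1})$ satisfy
\begin{equation}\label{eq:standing}
\log(1/\delta)\le kT\le n,
\end{equation}
and we write
\[
r=\sqrt{\frac Tk\log\Big(\frac1\delta\Big)},\qquad
\lambda=\log\Big(\frac{2T}{\delta r}\Big).
\]
The two smoothness conditions are those of \citet{BCEV26}, whose labels we keep.
The first concerns the behavior of $L$ near a given set $A$.

\begin{itemize}
\item[(C4)] There are $\kappa_L,K_L>0$ and $\alpha_L\in(0,1]$ with the following
property. Whenever $\bm x\in A$ and $\bm y\in[0,\infty)^d$ satisfy
$\|\bm x-\bm y\|_\infty\le\kappa_L$, the partial derivatives of $L$ exist at
both points, and
$|\partial_jL(\bm x)-\partial_jL(\bm y)|\le K_L\|\bm x-\bm y\|_\infty^{\alpha_L}$
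for all $j\in[d]$.
\end{itemize}

\begin{theorem}\label{theo:hoelder}
Assume \eqref{eq:standing}, let $A\subseteq[0,T]^d$ and $L$ satisfy {\rm(C4)},
and let $r\le\kappa_L/4$. With probability at least $1-(5d+1)\delta$,
\[
\sup_{\bm x\in A}|\Lb_n(\bm x)-\overline\Lb_n(\bm x)|
\le B_{n,k}(L;A^{\oplus4r})+\frac d{\sqrt k}+34d\sqrt{r\lambda}
+4^{1+\alpha_L}K_Ld\,r^{\alpha_L}\sqrt{T\log(1/\delta)}.
\]
\end{theorem}

The second condition allows for points close to the origin and for STDFs that
are only piecewise smooth. Call $\bm x\in[0,\infty)^d$ \emph{bad} if, for some
$j,\ell\in[d]$ (possibly equal) with $x_j,x_\ell>0$, one of the partial
derivatives $\partial_jL$ and $\partial_{j\ell}L$ fails to exist or to be
continuous at $\bm x$. Let $\mathfrak B$ be the set of bad points.

\begin{itemize}
\item[(C5)] There is $K_L>0$ such that
$|\partial_{j\ell}L(\bm x)|\le K_L/(x_j\vee x_\ell)$ whenever $x_j,x_\ell>0$ and
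$\partial_{j\ell}L$ exists and is continuous at $\bm x$.
\end{itemize}

\begin{theorem}\label{theo:good}
Assume \eqref{eq:standing} and {\rm(C5)}. With probability at least
$1-(5d+1)\delta$,
\[
\sup_{\bm x\in[0,T]^d\setminus\mathfrak B^{\oplus4r}}
|\Lb_n(\bm x)-\overline\Lb_n(\bm x)|
\le B_{n,k}(L;[0,T+4r]^d)+\frac d{\sqrt k}+(80d+23K_Ld^2)\sqrt{r\lambda}.
\]
\end{theorem}

In high dimensions, the theorems are applied to many low-dimensional margins at
once. The union bound gives the following statement.

\begin{corollary}
Let $\mathcal I$ be a family of nonempty subsets of $[d]$ with at most $m$
elements each. Suppose that, for every $I\in\mathcal I$, the sub-vector with
coordinates in $I$ meets the assumptions of Theorem~\ref{theo:hoelder} or of
Theorem~\ref{theo:good}. Then the respective bounds, with $|I|$ in place of $d$,
hold simultaneously with probability at least $1-|\mathcal I|(5m+1)\delta$.
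\end{corollary}

\begin{remark}[Comparison with the original statements]
Theorems~3.1 and~3.3 of \citet{BCEV26} assume $\log(d/\delta)\le2kT/7$, together
with $n/k\ge T$ and $n/k\ge2T$, respectively. In both cases \eqref{eq:standing}
follows. Their probability is $1-(6d+5)\delta$, and they have a constant
$C_s\approx89.18$ where we have $4$. Thus our restriction on $r$ is weaker, our
bias is taken over smaller sets, and we exclude a smaller neighborhood of
$\mathfrak B$. Their stochastic terms are
\[
D_1\sqrt{r\log\Big(\frac{TD_2}{\delta r}\Big)}
\qquad\text{and, under (C4),}\qquad
C_s^{1+\alpha_L}K_Ld\,r^{\alpha_L}\sqrt{T\log(1/\delta)},
\]
with $D_2$ of order $d$, and $D_1$ of order $d^{3/2}$ under (C4) and $d^2$ under
(C5). Here $D_2=2$, and $D_1=34d$ and $D_1=80d+23K_Ld^2$, respectively. Hence
Theorems~\ref{theo:hoelder} and~\ref{theo:good} contain the original theorems,
including their claims about the constants. Remark~\ref{rem:linear} shows that
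$D_1$ can be taken linear in $d$ under (C5) too.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem[Bahadur(1966)]{Bah66}
Bahadur, R.~R. (1966). A note on quantiles in large samples.
\emph{Ann. Math. Statist.} \textbf{37} 577--580.

\bibitem[Blanchard and Vor\'a\v{c}ek(2023)]{BV23}
Blanchard, M. and Vor\'a\v{c}ek, V. (2023). Tight bounds for local
Glivenko--Cantelli. arXiv:2308.01896.

\bibitem[Boucheron et~al.(2013)]{BLM13}
Boucheron, S., Lugosi, G. and Massart, P. (2013).
\emph{Concentration Inequalities}. Oxford University Press.

\bibitem[B\"ucher et~al.(2026)]{BCEV26}
B\"ucher, A., Choi, Y., Effertz, K. and Volgushev, S. (2026). Empirical tail
dependence functions in high dimensions: uniform linearizations and inference.
arXiv:2604.00585.

\bibitem[B\"ucher and Pakzad(2024)]{BP24}
B\"ucher, A. and Pakzad, C. (2024). The empirical copula process in high
dimensions: Stute's representation and applications. arXiv:2405.05597.

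\bibitem[Cl\'emen\c{c}on et~al.(2023)]{CJLSS23}
Cl\'emen\c{c}on, S., Jalalzai, H., Lhaut, S., Sabourin, A. and Segers, J.
(2023). Concentration bounds for the empirical angular measure with statistical
learning applications. \emph{Bernoulli} \textbf{29} 2797--2827.

\bibitem[de~Haan and Ferreira(2006)]{dHF06}
de Haan, L. and Ferreira, A. (2006).
\emph{Extreme Value Theory: An Introduction}. Springer.

\bibitem[Drees and Huang(1998)]{DH98}
Drees, H. and Huang, X. (1998). Best attainable rates of convergence for
estimators of the stable tail dependence function.
\emph{J. Multivariate Anal.} \textbf{64} 25--47.

\bibitem[Einmahl et~al.(2012)]{EKS12}
Einmahl, J.~H.~J., Krajina, A. and Segers, J. (2012). An M-estimator for tail
dependence in arbitrary dimensions. \emph{Ann. Statist.} \textbf{40} 1764--1793.

\bibitem[Goix et~al.(2015)]{GSC15}
Goix, N., Sabourin, A. and Cl\'emen\c{c}on, S. (2015). Learning the dependence
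structure of rare events: a non-asymptotic study. arXiv:1505.06298.

\bibitem[Huang(1992)]{Hua92}
Huang, X. (1992). \emph{Statistics of Bivariate Extreme Values}. PhD thesis,
Erasmus University Rotterdam.

\bibitem[Reeve(2024)]{Ree24}
Reeve, H.~W.~J. (2024). A short proof of the
Dvoretzky--Kiefer--Wolfowitz--Massart inequality. arXiv:2403.16651.

\bibitem[Segers(2012)]{Seg12}
Segers, J. (2012). Asymptotics of empirical copula processes under
non-restrictive smoothness assumptions. \emph{Bernoulli} \textbf{18} 764--782.

\bibitem[Shorack and Wellner(2009)]{SW09}
Shorack, G.~R. and Wellner, J.~A. (2009).
\emph{Empirical Processes with Applications to Statistics}. SIAM.

\bibitem[Stute(1984)]{Stu84}
Stute, W. (1984). The oscillation behavior of empirical processes: the
multivariate case. \emph{Ann. Probab.} \textbf{12} 361--379.

\bibitem[van~der~Vaart and Wellner(1996)]{vdVW96}
van der Vaart, A.~W. and Wellner, J.~A. (1996).
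\emph{Weak Convergence and Empirical Processes}. Springer.

\end{thebibliography}

\appendix

\section{Proofs}\label{sec:proofs}

We work with counts. For $\bm s\in[0,\infty)^d$, let
\[
N(\bm s)=\sum_{i=1}^n\bm1(\exists j:nV_{ij}<s_j),\qquad
M(\bm s)=\Exp N(\bm s),\qquad W=N-M.
\]
Then $W(k\bm x)=\sqrt k\,\widetilde\Lb_n(\bm x)$ and
$M(\bm s)=L(\bm s)+\sqrt k\,B_n(\bm s/k)$. Moreover, $W_j(u)=N_j(u)-u$ for
$u\in[0,n]$. Discarding a null set, we assume that $V_{1j},\dots,V_{nj}$ are
distinct points of $(0,1)$ for each $j$.

By \eqref{eq:standing}, we have $r\le T$ and $1\le\log(1/\delta)\le kr$. Since
$T/r=kr/\log(1/\delta)\le kr$, also $0\le\log(2T/r)\le\log(2kr)\le kr$.
Therefore
\begin{equation}\label{eq:lambda}
1\le\lambda\le2kr,\qquad\text{and so}\qquad
\lambda/\sqrt k\le\sqrt{2r\lambda}.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{theo:hoelder} and~\ref{theo:good}]
Apply Lemma~\ref{lem:increments} to $W$, and apply Lemma~\ref{lem:increments}
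(with $d=1$) and Lemma~\ref{lem:maximum} to each $W_j$. This gives an event of
probability at least $1-(5d+1)\delta$ on which, for all $j\in[d]$,
\begin{align}
|W(\bm v)-W(\bm u)|&\le\sqrt{8d\lambda\|\bm v-\bm u\|_1}+8d\lambda,
&&\bm u,\bm v\in[0,5kT]^d,\label{eq:joint}\\
|W_j(v)-W_j(u)|&\le\sqrt{8\lambda|v-u|}+8\lambda,
&&u,v\in[0,5kT],\label{eq:marginal}\\
|W_j(u)|&\le4kr,&&u\in[0,kT].\label{eq:max}
\end{align}
The rest of the proof is a deterministic argument on this event.

\medskip\noindent\textbf{Removing the ranks.}
Fix $\bm x\in[0,T]^d$ and put $\bm s=k\bm x\in[0,n]^d$. For every
$\bm t\in[0,\infty)^d$,
\begin{equation}\label{eq:ranks}
|k\widehat L_n(\bm x)-N(\bm t)|\le d+\sum_{j=1}^d|N_j(t_j)-s_j|.
\end{equation}
Indeed, $k\widehat L_n(\bm x)$ and $N(\bm t)$ are the cardinalities of the
unions over $j$ of the sets $\{i:n+1-R_{ij}<s_j\}$ and $\{i:nV_{ij}<t_j\}$,
respectively. For fixed $j$, both sets collect the indices of the smallest few
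of $V_{1j},\dots,V_{nj}$, so one contains the other. The size of the first is
within $1$ of $s_j$, and the size of the second is $N_j(t_j)$. Their symmetric
difference thus has at most $1+|N_j(t_j)-s_j|$ elements, and summing over $j$
gives \eqref{eq:ranks}.

\medskip\noindent\textbf{Choosing $\bm t$.}
Let $t_j$ be the point of $[0,n]$ closest to $s_j-W_j(s_j)$, and let
$\bm h=\bm t-\bm s$. By \eqref{eq:max},
\begin{equation}\label{eq:h}
|h_j|\le|W_j(s_j)|\le4kr;
\end{equation}
in particular, $\bm t\in[0,5kT]^d$. The truncation error $c_j=h_j+W_j(s_j)$
satisfies
\[
\{N_j(t_j)-s_j\}-c_j=W_j(t_j)-W_j(s_j).
\]
If $c_j>0$, then $t_j=0$ and $N_j(t_j)-s_j=-s_j\le0$. If $c_j<0$, then $t_j=n$
and $N_j(t_j)-s_j=n-s_j\ge0$. So there is no cancellation on the left, that is,
\begin{equation}\label{eq:mismatch}
|N_j(t_j)-s_j|+|c_j|=|W_j(t_j)-W_j(s_j)|.
\end{equation}

Let $\Delta=L(\bm t)-L(\bm s)-\sum_j\partial_jL(\bm s)h_j$. By homogeneity and
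the identity $N(\bm t)=W(\bm t)+L(\bm t)+\sqrt k\,B_n(\bm t/k)$,
\begin{align*}
&\sqrt k\,\{\Lb_n(\bm x)-\overline\Lb_n(\bm x)\}
=k\widehat L_n(\bm x)-L(\bm s)-W(\bm s)+\sum_j\partial_jL(\bm s)W_j(s_j)\\
&\qquad=\{k\widehat L_n(\bm x)-N(\bm t)\}+\sum_j\partial_jL(\bm s)c_j
+\{W(\bm t)-W(\bm s)\}+\sqrt k\,B_n(\bm t/k)+\Delta.
\end{align*}
By \eqref{eq:ranks}, \eqref{eq:mismatch} and $0\le\partial_jL\le1$, the first
three terms of the last line are together at most
\[
d+\sum_j|W_j(t_j)-W_j(s_j)|+|W(\bm t)-W(\bm s)|
\le d+2d\big(\sqrt{32\lambda kr}+8\lambda\big)
\]
in absolute value, where we inserted \eqref{eq:h} into \eqref{eq:joint} and
\eqref{eq:marginal}. Using \eqref{eq:lambda} and $24\sqrt2\le34$, we obtain
\begin{equation}\label{eq:master}
|\Lb_n(\bm x)-\overline\Lb_n(\bm x)|
\le|B_n(\bm t/k)|+\frac d{\sqrt k}+34d\sqrt{r\lambda}+\frac{|\Delta|}{\sqrt k}.
\end{equation}
Since $\|\bm t/k-\bm x\|_\infty\le4r$, the first term is bounded by the bias term
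of the respective theorem. Only the Taylor remainder $\Delta$ is left.

\medskip\noindent\textbf{Bounding $\Delta$ under (C4).}
Let $\bm x\in A$. Pass from $\bm s$ to $\bm t$ one coordinate at a time. As
$4r\le\kappa_L$, the partial derivatives of $L$ exist along this path and differ
from those at $\bm s$ by at most $K_L(4r)^{\alpha_L}$, by (C4) and homogeneity.
The mean value theorem gives $|\Delta|\le d\cdot4kr\cdot K_L(4r)^{\alpha_L}$.
Since $\sqrt k\,r=\sqrt{T\log(1/\delta)}$, Theorem~\ref{theo:hoelder} follows
from \eqref{eq:master}.

\medskip\noindent\textbf{Bounding $\Delta$ under (C5).}
Let $\bm x\notin\mathfrak B^{\oplus4r}$. By \eqref{eq:h} and \eqref{eq:marginal}
with $u=0$, we have $|h_j|\le3\sqrt{\lambda s_j}+8\lambda$. With
$J=\{j:s_j>64\lambda\}$, this yields
\begin{equation}\label{eq:split}
|h_j|\le32\lambda\quad(j\notin J),\qquad
|h_j|\le4\sqrt{\lambda s_j}\le s_j/2\quad(j\in J).
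\end{equation}
Let $\bm t'$ agree with $\bm t$ on $J$ and with $\bm s$ elsewhere. For $\bm z$ on
the segment from $\bm s$ to $\bm t'$, the point $\bm z/k$ has positive distance
from $\mathfrak B$, and $z_j\ge s_j/2>0$ for $j\in J$. By homogeneity and (C5),
$L$ is therefore twice continuously differentiable in the coordinates from $J$
near $\bm z$, with $|\partial_{j\ell}L(\bm z)|\le2K_L/\sqrt{s_js_\ell}$ for
$j,\ell\in J$. Taylor's formula and \eqref{eq:split} give
\begin{equation}\label{eq:taylor}
\Big|L(\bm t')-L(\bm s)-\sum_{j\in J}\partial_jL(\bm s)h_j\Big|
\le K_L\sum_{j,\ell\in J}\frac{|h_jh_\ell|}{\sqrt{s_js_\ell}}
\le16K_Ld^2\lambda.
\end{equation}
Now pass from $\bm t'$ to $\bm t$ one coordinate at a time. Each $j\notin J$
contributes at most $|h_j|\le32\lambda$ to $|\Delta|$, because the difference
quotient of $L$ and $\partial_jL(\bm s)$ both lie in $[0,1]$. By
\eqref{eq:lambda},
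\[
\frac{|\Delta|}{\sqrt k}\le(32d+16K_Ld^2)\frac\lambda{\sqrt k}
\le(46d+23K_Ld^2)\sqrt{r\lambda},
\]
and Theorem~\ref{theo:good} follows from \eqref{eq:master}.
\end{proof}

\begin{remark}[On the dependence on $d$]\label{rem:linear}
Although this is not needed to recover the original result, $23K_Ld^2$ may be
replaced by $46K_Ld$ in Theorem~\ref{theo:good}. For $\bm z$ as above, let $H$
be the Hessian of $L$ at $\bm z$ with respect to the positive coordinates of
$\bm z$. By the definition of $L$, an increment in one coordinate is
non-increasing in every other coordinate, so $H_{j\ell}\le0$ for $j\ne\ell$.
Homogeneity gives $\sum_\ell H_{j\ell}z_\ell=0$, and hence
$\sum_\ell|H_{j\ell}|z_\ell=2H_{jj}z_j\le2K_L$. From
$2|h_jh_\ell|\le h_j^2z_\ell/z_j+h_\ell^2z_j/z_\ell$ and \eqref{eq:split}, we get
\[
\frac12\sum_{j,\ell\in J}|H_{j\ell}h_jh_\ell|
\le K_L\sum_{j\in J}\frac{h_j^2}{z_j}\le32K_Ld\lambda,
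\]
which can be used as the upper bound in \eqref{eq:taylor}.
\end{remark}

\section{Auxiliary results}\label{sec:aux}

The two lemmas below use the notation of Appendix~\ref{sec:proofs} and assume
only \eqref{eq:standing}. For the first, we need Bernstein's inequality
\citep[Theorem~2.10, with $c=1/3$]{BLM13}: if $\xi_1,\dots,\xi_n$ are
independent, $|\xi_i|\le1$ and $\sum_i\Exp\xi_i^2\le v$, then, for $y>0$,
\begin{equation}\label{eq:bernstein}
\Prob\Big(\sum_{i=1}^n(\xi_i-\Exp\xi_i)>\sqrt{2vy}+y/3\Big)\le e^{-y}.
\end{equation}

\begin{lemma}[Bound on increments]\label{lem:increments}
For every $d\ge1$, inequality \eqref{eq:joint} holds for all
$\bm u,\bm v\in[0,5kT]^d$ simultaneously with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
For fixed $\bm a,\bm b$, the difference $N(\bm b)-N(\bm a)$ is a sum of
independent variables $\xi_i\in\{-1,0,1\}$, and $\xi_i\ne0$ requires that
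$nV_{ij}$ lie between $a_j$ and $b_j$ for some $j$. Hence
$\sum_i\Exp\xi_i^2=\sum_i\Exp|\xi_i|\le\|\bm b-\bm a\|_1$. It follows that
$|M(\bm b)-M(\bm a)|\le\|\bm b-\bm a\|_1$ and, by \eqref{eq:bernstein}, that
\begin{equation}\label{eq:grid}
W(\bm b)-W(\bm a)\le\sqrt{8d\lambda\|\bm b-\bm a\|_1}+4d\lambda/3
\end{equation}
except with probability at most $e^{-4d\lambda}$. The cube $[0,5kT]^d$ contains
at most $(6kT)^{2d}$ ordered pairs of integer points, and
\[
e^{4\lambda}=\frac{16(kT)^2}{\delta^4\log^2(1/\delta)}
\ge\frac{16(kT)^2}{\delta^2}\ge\frac{(6kT)^2}\delta .
\]
So \eqref{eq:grid} holds for all these pairs with probability at least
$1-\delta^d\ge1-\delta$.

On that event, let $\bm u,\bm v\in[0,5kT]^d$ and take
$\bm a=\lfloor\bm u\rfloor$ and $\bm b=\lceil\bm v\rceil$. Since $N$ is
non-decreasing, $M$ is $1$-Lipschitz for $\|\cdot\|_1$, and
$\|\bm b-\bm a\|_1\le\|\bm v-\bm u\|_1+2d$,
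\[
W(\bm v)-W(\bm u)\le W(\bm b)-W(\bm a)+2d
\le\sqrt{8d\lambda\|\bm v-\bm u\|_1}+4d\sqrt\lambda+4d\lambda/3+2d.
\]
As $\lambda\ge1$, the last three terms add up to at most $8d\lambda$. Exchanging
$\bm u$ and $\bm v$ completes the proof.
\end{proof}

The second lemma is a local Dvoretzky--Kiefer--Wolfowitz inequality. Results of
this kind are known \citep{BV23,Ree24}, and the version needed here follows from
a standard symmetrization argument. Let $\eps_1,\dots,\eps_n$ be independent
uniform random signs, independent of the data, and let
$S_i=\eps_1+\dots+\eps_i$, with $S_0=0$. We use two textbook facts
\citep[Lemma~2.3.1 and Proposition~A.1.2]{vdVW96}. The first is the
symmetrization inequality: for a countable class $\mathcal F$ of indicators of
Borel sets and a convex non-decreasing function $\Phi$,
\begin{equation}\label{eq:symm}
\Exp\,\Phi\Big(\frac12\sup_{f\in\mathcal F}
\Big|\sum_{i=1}^n\{f(V_{ij})-\Exp f(V_{ij})\}\Big|\Big)
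\le\Exp\,\Phi\Big(\sup_{f\in\mathcal F}\Big|\sum_{i=1}^n\eps_if(V_{ij})\Big|\Big).
\end{equation}
The second is L\'evy's inequality: for integers $0\le\nu\le n$ and $y>0$,
\begin{equation}\label{eq:levy}
\Prob\Big(\max_{0\le i\le\nu}|S_i|>y\Big)\le2\,\Prob(|S_\nu|>y).
\end{equation}

\begin{lemma}[Bound on the margins]\label{lem:maximum}
For each $j\in[d]$, the variable $Z=\sup_{u\in[0,kT]}|W_j(u)|$ satisfies
$\Prob(Z>4kr)\le4\delta$.
\end{lemma}

\begin{proof}
Let $\theta=r/T\in(0,1]$, so that $kT\theta^2=\theta kr=\log(1/\delta)$. By
left-continuity, the supremum may be taken over rational $u$. Given the data,
the sums $\sum_i\eps_i\bm1(nV_{ij}<u)$ with $u\in[0,kT]$ run through the
positions of a simple random walk with $\nu=N_j(kT)$ steps. For fixed $\nu$,
integrating \eqref{eq:levy} gives
\[
\Exp\exp\Big(\theta\max_{0\le i\le\nu}|S_i|\Big)
\le2\,\Exp e^{\theta|S_\nu|}\le4(\cosh\theta)^\nu\le4(1+\theta^2)^\nu.
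\]
Since $\nu$ is binomial with parameters $n$ and $kT/n$, inequality
\eqref{eq:symm} yields
\[
\Exp e^{\theta Z/2}\le4\,\Exp(1+\theta^2)^\nu
=4\Big(1+\frac{kT\theta^2}n\Big)^n\le\frac4\delta.
\]
By Markov's inequality, $\Prob(Z>4kr)\le e^{-2\theta kr}\cdot4/\delta=4\delta$.
\end{proof}

\end{document}
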